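\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{An elementary proof that the domains $\bL_n$ are Lempert domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The domains $\bL_n$ of G.~Ghosh and W.~Zwonek are 2-proper holomorphic images of the Lie balls, and include the symmetrized bidisc and the tetrablock. A.~Edigarian proved that on each of them the Carath\'eodory distance equals the Lempert function. We give a short proof based on the Schwarz--Pick lemma. It uses neither Lempert's theorem nor the known results for the two special domains, and it produces the extremal discs and functions explicitly.
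\end{abstract}

\maketitle

\section{Introduction}
Let $\DD$ be the unit disc, $\TT$ the unit circle, and $\rho$ the Poincar\'e distance. For points $z,w$ of a domain $D\subset\CC^n$, the \emph{Lempert function} and the \emph{Carath\'eodory pseudodistance} are
\begin{align*}
\ell_D(z,w)&=\inf\{\rho(\lambda,\mu): f:\DD\to D\text{ holomorphic},\ f(\lambda)=z,\ f(\mu)=w\},\\
c_D(z,w)&=\sup\{\rho(F(z),F(w)): F:D\to\DD\text{ holomorphic}\}
\end{align*}
(see \cite{J-P}). Holomorphic mappings do not increase them, and $c_D\le\ell_D$. We call $D$ a \emph{Lempert domain} if $c_D=\ell_D$.

L.~Lempert \cite{Lem1,Lem2} proved this equality for convex domains and for smooth bounded strongly linearly convex ones. It also holds on the symmetrized bidisc \cite{A-Y,Cos} and on the tetrablock \cite{E-K-Z}, although neither is biholomorphic to a convex domain. G.~Ghosh and W.~Zwonek \cite{G-Z} placed these two examples in one family. Write $z\cdot z=z_1^2+\dots+z_n^2$, let
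$$
L_n=\Big\{z\in\CC^n:\|z\|^2+\sqrt{\|z\|^4-|z\cdot z|^2}<1\Big\}
$$
be the Lie ball, and put
$$
\bL_n=\{(z_1^2,z_2,\dots,z_n): z\in L_n\}.
$$
Up to biholomorphism, $\bL_2$ is the symmetrized bidisc and $\bL_3$ is the tetrablock. We give a new proof of the following theorem of A.~Edigarian \cite{Edi1}.

\begin{theorem}\label{thm:main}
Let $n\ge1$. Then $c_{\bL_n}(z,w)=\ell_{\bL_n}(z,w)$ for all $z,w\in\bL_n$.
\end{theorem}

The proof in \cite{Edi1} uses automorphisms of $L_n$, of $\bL_n$ and of the tetrablock to move two points into a retract biholomorphic to the tetrablock, and then quotes \cite{E-K-Z}. That paper lifts extremal discs to balls of $2\times2$ matrices, goes through the geodesics of these balls case by case, and relies on the result for the symmetrized bidisc. Recently Edigarian \cite{Edi2} found a second proof for the tetrablock. As in \cite{P-Z}, it exhausts the domain by strongly linearly convex ones, so it rests on Lempert's theorem for that class \cite{Lem2,K-W}.

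The proof below uses none of these results. We keep from \cite{Edi1} the plan of passing to a three-dimensional retract, which we obtain by an orthogonal projection. A point of the retract is a pair of linear fractional self-mappings of the half-plane. Two points then give a maximum problem for the Poincar\'e distance, and the first order condition at the maximum yields a formula for the extremal disc.

Several ingredients come from earlier work. The projective model in Section~2 is adapted from the classical quadric model of the Lie ball (see \cite{Sat}). The linear fractional mappings attached to points of the tetrablock, and the automorphisms obtained by composing them, are due to A.~A.~Abouhajar, M.~C.~White and N.~J.~Young \cite{A-W-Y} (see also \cite{You}). Left inverses defined by a fixed point equation appear in \cite{E-K-Z}. For the symmetrized bidisc, maximizing over an explicit family of functions and then finding a matching disc goes back to J.~Agler and N.~J.~Young \cite{A-Y}.

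\section{The retracts of $\bL_n$}
In this section we reduce Theorem~\ref{thm:main} to the single domain
$$
\cE=\{(a,b,p)\in\HH^2\times\CC: |p|-\re p<2\im a\,\im b\},
$$
where $\HH$ is the upper half-plane. It is connected, since we may shrink $p$ to $0$.

The numbers $t_\pm=\|z\|^2\pm\sqrt{\|z\|^4-|z\cdot z|^2}$ are nonnegative, so $t_+<1$ if and only if $t_+t_-<1$ and $(1-t_+)(1-t_-)>0$. Hence, writing $z=(z_1,z')\in\CC\times\CC^{n-1}$ and $\sigma=z_1+z'\cdot z'$, we have
\begin{equation}\label{eq:Ln}
\bL_n=\{z\in\CC^n: |\sigma|<1,\ \ 2|z_1|+2\|z'\|^2<1+|\sigma|^2\}.
\end{equation}

Let $U$ be a real vector space with a quadratic form $q$. We also denote by $q$ the associated bilinear form and its complex bilinear extension to $U_\CC$. Put
$$
\Omega(U)=\{[Z]\in\mathbb P(U_\CC): q(\re(\omega Z))>0\text{ for all }\omega\in\TT\}.
$$
Thus $[Z]\in\Omega(U)$ means that $\re Z$ and $\im Z$ span a plane on which $q$ is positive definite. Since $2q(\re(\omega Z))=\re(\omega^2q(Z))+q(Z,\bar Z)$, this is equivalent to
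\begin{equation}\label{eq:Omega}
|q(Z)|<q(Z,\bar Z).
\end{equation}

\begin{lemma}\label{lem:model}
Let $V=\RR^{n+1}$ with $q(X)=X_0^2+X_1^2-X_2^2-\dots-X_n^2$. Then $\bL_n$ is biholomorphic to a component of $\Omega(V)$.
\end{lemma}
\begin{proof}
Put $Z=(1+\sigma,\,i(1-\sigma),\,2z')$. Then $z\mapsto[Z]$ maps $\CC^n$ biholomorphically onto the chart $\{Z_0-iZ_1\ne0\}$, and
$$
q(Z)=4z_1,\qquad q(Z,\bar Z)=2+2|\sigma|^2-4\|z'\|^2,\qquad \sigma=\frac{Z_0+iZ_1}{Z_0-iZ_1}.
$$
By \eqref{eq:Ln} and \eqref{eq:Omega}, the image of $\bL_n$ is the part of $\Omega(V)$ where $|Z_0+iZ_1|<|Z_0-iZ_1|$. These two moduli are never equal on $\Omega(V)$. Indeed, equality means that $\bar Z_0Z_1$ is real; then $\re(\omega Z_0)=\re(\omega Z_1)=0$ for some $\omega\in\TT$, and $q(\re(\omega Z))\le0$. So the image is open and closed in $\Omega(V)$. It is connected because $L_n$ is star-shaped.
\end{proof}

\begin{lemma}\label{lem:22}
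If $\dim U=4$ and $q$ has signature $(2,2)$, then each component of $\Omega(U)$ is biholomorphic to $\cE$.
\end{lemma}
\begin{proof}
Choose coordinates with $q(X)=X_1X_2-X_3X_4$. If $Z_4=0$, then $q(\re(\omega Z))=0$ whenever $\re(\omega Z_1)=0$. So each point of $\Omega(U)$ can be written uniquely as $[Z]$ with $Z=(a,b,ab-p,1)$. Here $q(Z)=p$ and $q(Z,\bar Z)=2\im a\im b+\re p$. By \eqref{eq:Omega}, $\Omega(U)$ is the disjoint union of $\cE$ and its image under $(a,b,p)\mapsto(-a,-b,p)$.
\end{proof}

\begin{prop}\label{prop:retract}
Let $n\ge3$. Any two points of $\bL_n$ lie in a holomorphic retract of $\bL_n$ which is biholomorphic to $\cE$.
\end{prop}
\begin{proof}
Identify $\bL_n$ with a component of $\Omega(V)$, and let $[Z],[W]$ be the two points. Choose a four-dimensional subspace $U\subset V$ containing the real and imaginary parts of $Z$ and $W$. The form $q$ is positive definite on the plane $E$ spanned by $\re Z$ and $\im Z$, hence negative definite on $E^\perp$. Therefore $q$ has signature $(2,2)$ on $U$ and is negative definite on $U^\perp$.

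The $q$-orthogonal projection $\pi:V\to U$ thus satisfies $q(\pi X)\ge q(X)$, and so induces a holomorphic retraction of $\Omega(V)$ onto $\Omega(U)$. It maps $\bL_n$ into one component of $\Omega(U)$. This component contains $[Z]$ and $[W]$ and, being connected, lies in $\bL_n$. Now apply Lemma~\ref{lem:22}.
\end{proof}

\section{The properties of the domain $\cE$}
We transfer $\rho$ to $\HH$ and use $\HH$ in place of $\DD$. The closure $\overline\HH$ and the boundary $\partial\HH=\RR\cup\{\infty\}$ are taken in the Riemann sphere. By the Schwarz--Pick lemma, a holomorphic mapping $\HH\to\HH$ is either an automorphism or strictly decreases the distance between distinct points. Conversely, if $\rho(\mu_1,\mu_2)\le\rho(\lambda_1,\lambda_2)$, then there is a holomorphic $h:\HH\to\HH$ with $h(\lambda_j)=\mu_j$, $j=1,2$. In the case of equality we may take $h\in\aut(\HH)$.

For $x=(a,b,p)\in\HH^2\times\CC$ put
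$$
M_x(\zeta)=a-\frac{p}{\zeta+b},\qquad N_x(\zeta)=b-\frac{p}{\zeta+a}.
$$
The set $M_x(\overline\HH)$ is the closed disc with centre $a+ip/(2\im b)$ and radius $|p|/(2\im b)$. From this and the symmetry in $a,b$ we get
$$
x\in\cE\iff M_x(\overline\HH)\subset\HH\iff N_x(\overline\HH)\subset\HH.
$$
The \emph{flip} $(a,b,p)\mapsto(b,a,p)$ is an automorphism of $\cE$ which interchanges $M_x$ and $N_x$.

\begin{lemma}\label{lem:aut}
For any $g\in\aut(\HH)$ there are $\Phi\in\aut(\cE)$ and $\tilde g\in\aut(\HH)$ such that $M_{\Phi(x)}=M_x\circ g$ and $N_{\Phi(x)}=\tilde g\circ N_x$ for all $x\in\cE$.
\end{lemma}
\begin{proof}
It suffices to treat the generators $g(\zeta)=\zeta+s$, $s\in\RR$, and $g(\zeta)=-1/\zeta$. For them take $\tilde g=g$ and, respectively, $\Phi(x)=(a,b+s,p)$ and the involution $\Phi(x)=(a-p/b,-1/b,p/b^2)$.
\end{proof}

\begin{lemma}\label{lem:fix}
For $x=(a,b,p)\in\cE$ the mappings $M_x$ and $N_x$ have unique fixed points $\lambda,\mu\in\HH$, to which their iterates converge, and $|M_x'(\lambda)|<1$. These points depend holomorphically on $x$. If $t=M_x'(\lambda)$ and $\kappa=t/(1-t)$, then $x$ is equal to
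$$
\Theta_\kappa(\lambda,\mu):=\big(\lambda+\kappa(\lambda+\mu),\ \mu+\kappa(\lambda+\mu),\ \kappa(1+\kappa)(\lambda+\mu)^2\big).
$$
Moreover, $\Theta_\kappa(\HH^2)\subset\cE$ for every $\kappa\ge0$.
\end{lemma}
\begin{proof}
Both mappings send $\overline\HH$ to a compact subset of $\HH$, so the first statement follows from Brouwer's theorem and the Schwarz lemma. The numbers $\lambda$ and $-\mu$ are distinct roots of the quadratic equation $(a-\zeta)(\zeta+b)=p$. Hence they are holomorphic in $x$, and $\lambda-\mu=a-b$. With $d=a-\lambda=b-\mu$ we get
$$
p=d(\lambda+\mu+d),\qquad t=\frac p{(\lambda+b)^2}=\frac d{\lambda+\mu+d}.
$$
So $d=\kappa(\lambda+\mu)$, that is, $x=\Theta_\kappa(\lambda,\mu)$.

Finally, let $\kappa\ge0$, $\lambda,\mu\in\HH$ and $(a,b,p)=\Theta_\kappa(\lambda,\mu)$. Then $a,b\in\HH$, and the identity $|u^2|-\re u^2=2(\im u)^2$ gives
$$
2\im a\im b-(|p|-\re p)=2\im\lambda\im\mu>0.\qedhere
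$$
\end{proof}

Given distinct points $\lambda_1,\lambda_2\in\HH$, let $\delta:\CC^2\to\RR$ be the real differential of $\rho$ at $(\lambda_1,\lambda_2)$. It has the form
$$
\delta(v_1,v_2)=\re(\alpha_1v_1+\alpha_2v_2),\qquad\alpha_1\alpha_2\ne0.
$$
For a function $u$ of $\lambda$ we write $\delta[u]=\delta(u(\lambda_1),u(\lambda_2))$.

\begin{lemma}\label{lem:delta}
We have $\delta(v_1,v_2)=0$ if and only if $v_j=P(\lambda_j)$, $j=1,2$, for a real polynomial $P$ of degree at most two. Moreover, $\delta[1/(s-\lambda)]<0$ for all $s\in\RR$.
\end{lemma}
\begin{proof}
The mappings $\lambda+\varepsilon$, $e^\varepsilon\lambda$ and $\lambda/(1-\varepsilon\lambda)$, $\varepsilon\in\RR$, preserve $\rho$. Differentiating at $\varepsilon=0$ we get $\delta[1]=\delta[\lambda]=\delta[\lambda^2]=0$. A real polynomial of degree at most three which vanishes at $\lambda_1,\lambda_2$ also vanishes at $\bar\lambda_1,\bar\lambda_2$, so it is zero. Hence the values of real polynomials of degree at most two form a three-dimensional real subspace of $\CC^2$, which must be $\ker\delta$.

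For $\varepsilon>0$ the mapping $\lambda+\varepsilon/(s-\lambda)$ sends $\HH$ to $\HH$, so $\delta[1/(s-\lambda)]\le0$. Equality would give a real $P$ of degree at most two such that $(s-\lambda)P(\lambda)-1$ vanishes at $\lambda_1,\lambda_2$, and hence identically. This fails at $\lambda=s$.
\end{proof}

For $r\ge0$ consider the set
$$
K_r=\{(\zeta_1,\zeta_2)\in\HH^2:\rho(\zeta_1,\zeta_2)\le r\}\cup\{(s,s):s\in\partial\HH\}.
$$
It is compact in $\overline\HH{}^2$ and invariant under the diagonal action of $\aut(\HH)$. Fix $x_j=(a_j,b_j,p_j)\in\cE$, $j=1,2$, write $M_j=M_{x_j}$, $N_j=N_{x_j}$, and put
$$
\phi(r)=\max_{(\zeta_1,\zeta_2)\in K_r}\max\big\{\rho(M_1(\zeta_1),M_2(\zeta_2)),\ \rho(N_1(\zeta_1),N_2(\zeta_2))\big\}.
$$
The function $\phi$ is bounded and nondecreasing. Let
$$
R=\inf\{r\ge0:\phi(r)\le r\}.
$$
The usual Knaster--Tarski argument gives $\phi(R)=R$. Indeed, $\phi(R)\le\phi(r)\le r$ for each $r$ in the above set, so $\phi(R)\le R$. Then $\phi(\phi(R))\le\phi(R)$, so $\phi(R)\ge R$.

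\begin{theorem}\label{thm:E}
We have $c_\cE(x_1,x_2)=\ell_\cE(x_1,x_2)=R$.
\end{theorem}
\begin{proof}
If $R=0$, then $M_1=M_2$ and $N_1=N_2$, so $x_1=x_2$. Assume that $R>0$. It suffices to find $\lambda_1,\lambda_2\in\HH$ with $\rho(\lambda_1,\lambda_2)=R$ and holomorphic mappings $F:\cE\to\HH$, $f:\HH\to\cE$ such that
\begin{equation}\label{eq:goal}
F(x_j)=\lambda_j,\qquad f(\lambda_j)=x_j,\qquad j=1,2,
\end{equation}
for then $\ell_\cE(x_1,x_2)\le R\le c_\cE(x_1,x_2)$.

Applying the flip or an automorphism from Lemma~\ref{lem:aut} to both points does not change $\phi$. After a flip, if necessary, there is $(\zeta_1,\zeta_2)\in K_R$ such that the points $\lambda_j=M_j(\zeta_j)$ satisfy $\rho(\lambda_1,\lambda_2)=R$. If both $M_j$ are constant, we take $\zeta_1=\zeta_2=\infty$. Otherwise one of them is an open mapping, so the maximum is not attained in the open set $\{\rho<R\}\subset\HH^2$. Thus either $\rho(\zeta_1,\zeta_2)=R$ or $\zeta_1=\zeta_2\in\partial\HH$. By Lemma~\ref{lem:aut} we may assume that $\zeta_j=\lambda_j$ in the first case and $\zeta_j=\infty$ in the second. Let $\delta$ be the differential of $\rho$ at $(\lambda_1,\lambda_2)$.

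\medskip
\emph{Case 1: $M_j(\lambda_j)=\lambda_j$.} Let $F(x)$ be the fixed point of $M_x$. If $\delta(v)<0$, then $(\lambda_1,\lambda_2)+\varepsilon v\in K_R$ for small $\varepsilon>0$, so by maximality
$$
\delta\big(M_1'(\lambda_1)v_1,\,M_2'(\lambda_2)v_2\big)\le0.
$$
A real linear functional which is nonpositive on the half-space $\{\delta<0\}$ equals $t\delta$ for some $t\ge0$. Since $\alpha_1\alpha_2\ne0$, we get $M_1'(\lambda_1)=M_2'(\lambda_2)=t$. By Lemma~\ref{lem:fix}, $t<1$ and $x_j=\Theta_\kappa(\lambda_j,\mu_j)$ with a common $\kappa\ge0$, where $\mu_j$ is the fixed point of $N_j$.

The mapping $N_1\times N_2$ sends the compact set $K_R$ into itself, and its iterates converge to $(\mu_1,\mu_2)$. Hence $\rho(\mu_1,\mu_2)\le R$, and there is a holomorphic $h:\HH\to\HH$ with $h(\lambda_j)=\mu_j$. Now \eqref{eq:goal} holds with
\begin{equation}\label{eq:disc1}
f(\lambda)=\Theta_\kappa(\lambda,h(\lambda)).
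\end{equation}

\medskip
\emph{Case 2: $\lambda_j=M_j(\infty)=a_j$.} Let $F(a,b,p)=a$. We construct $f$ in three steps.

\emph{Step 1. There is a real polynomial $P(\lambda)=A\lambda^2+B\lambda+C$, nonnegative on $\RR$, with $P(\lambda_j)=p_j$.} Take $(v_1,v_2)\in K_R$ with $v_j\ne0,\infty$, and $\varepsilon>0$. The pair of points $-1/(\varepsilon v_j)$ lies in $K_R$, and
$$
M_j\Big(-\frac1{\varepsilon v_j}\Big)=\lambda_j+\varepsilon p_jv_j+O(\varepsilon^2).
$$
By maximality, $\delta(p_1v_1,p_2v_2)\le0$. The choices $v=\pm(1,1)$ give $\delta(p_1,p_2)=0$, so Lemma~\ref{lem:delta} provides a real polynomial $P$ of degree at most two with $P(\lambda_j)=p_j$. For $s\in\RR$ we have
\begin{equation}\label{eq:div}
\frac{P(\lambda)}{s-\lambda}=\frac{P(s)}{s-\lambda}-A\lambda-As-B.
\end{equation}
So the choice $v_j=1/(s-\lambda_j)$ gives $P(s)\,\delta[1/(s-\lambda)]\le0$, and $P(s)\ge0$ by Lemma~\ref{lem:delta}. In particular, $A\ge0$.

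\emph{Step 2. The numbers $h_j=b_j-A\lambda_j$ satisfy $(h_1,h_2)\in K_R$.} For $s\in\RR$ let $\cM_s$ be the set of functions $\alpha+\beta/(s-\lambda)$, and let $\cM_\infty$ be the set of functions $\alpha+\beta\lambda$, where $\alpha\in\RR$, $\beta\ge0$. Each of these sets is closed under addition. Their union consists of the real constants and the automorphisms of $\HH$. By \eqref{eq:div},
$$
N_j(-s)=h_j+\frac{P(s)}{s-\lambda_j}-As-B\quad(s\in\RR),\qquad N_j(\infty)=h_j+A\lambda_j.
$$
So for each $s\in\partial\HH$ there is $m_s\in\cM_s$ with $N_j(-s)=h_j+m_s(\lambda_j)$, $j=1,2$.

As $R>0$, the pair $(h_1+i\tau,h_2+i\tau)$ lies in $K_R$ for large $\tau$. Take the least $\tau\ge0$ with this property, and suppose that $\tau>0$. By minimality, the points $h_j+i\tau$ are either equal and real, or lie in $\HH$ at distance exactly $R$. In both cases $h_j+i\tau=m(\lambda_j)$ for some $s\in\partial\HH$ and $m\in\cM_s$. For this $s$,
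$$
N_j(-s)+i\tau=(m+m_s)(\lambda_j),\qquad j=1,2.
$$
The left-hand sides lie in $\HH$, so $m+m_s\in\cM_s$ is an automorphism and their distance is $R$. But $\rho(N_1(-s),N_2(-s))\le R$, and $\zeta\mapsto\zeta+i\tau$ strictly decreases positive distances. This contradiction shows that $\tau=0$.

\emph{Step 3. The disc.} By Step 2, $h_j=h(\lambda_j)$, where $h$ is a holomorphic mapping $\HH\to\HH$ or a real constant. Put
\begin{equation}\label{eq:disc2}
f(\lambda)=\big(\lambda,\ A\lambda+h(\lambda),\ P(\lambda)\big).
\end{equation}
Then $f(\lambda_j)=x_j$, and it remains to check that $f(\HH)\subset\cE$. By Step 1 we can write $P=u^2+\gamma$, where $u(\lambda)=\sqrt A\,\lambda+\beta$, $\beta\in\RR$, $\gamma\ge0$. For $\lambda\in\HH$,
$$
0\le|P|-\re P\le|u^2|-\re u^2=2A(\im\lambda)^2\le2\im\lambda\,\im(A\lambda+h).
$$
It suffices to show that the second or the last inequality is strict. If $h(\HH)\subset\HH$, the last one is. If $h$ is a real constant, then $f(\lambda_1)\in\cE$ forces $A>0$ and $\gamma>0$. In this case $u(\lambda)\in\HH$, so $u(\lambda)^2\notin[0,\infty)$ and $|u^2+\gamma|<|u^2|+\gamma$. Hence the second inequality is strict.
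\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $S$ is a holomorphic retract of a domain $D$, then $c_S=c_D$ and $\ell_S=\ell_D$ on $S\times S$. So for $n\ge3$ the theorem follows from Proposition~\ref{prop:retract} and Theorem~\ref{thm:E}. By \eqref{eq:Ln}, the mapping
$$
\bL_{n+1}\ni z\mapsto(z_1+z_{n+1}^2,z_2,\dots,z_n)\in\bL_n
$$
is well defined, and it is a left inverse to the embedding $z\mapsto(z,0)$. Thus $\bL_1$ and $\bL_2$ are retracts of $\bL_3$, which settles the remaining cases.
\end{proof}

\section{Invariant distances and geodesics}
The proof gives more than the equality of the two functions. In \eqref{eq:goal} the mapping $F\circ f$ fixes two points of $\HH$, so it is the identity. We therefore have the following.

\begin{corollary}
Any two distinct points of $\cE$ lie on a complex geodesic which, up to an automorphism of $\cE$, has the form \eqref{eq:disc1} or \eqref{eq:disc2}. A left inverse is the fixed point of $M_x$ in the first case and the coordinate $a$ in the second.
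\end{corollary}

Theorem~\ref{thm:E} is also a formula for the distance: $c_\cE(x_1,x_2)$ is the least $r$ such that both $M_1\times M_2$ and $N_1\times N_2$ map $K_r$ into itself. By Proposition~\ref{prop:retract} the corollary and the formula carry over to $\bL_n$.

\begin{remark}
If $p_1=0$, then $M_1$, $N_1$ and $\phi$ are constant, and the formula becomes
$$
c_\cE(x_1,x_2)=\max_{\zeta\in\overline\HH}\max\big\{\rho(a_1,M_2(\zeta)),\ \rho(b_1,N_2(\zeta))\big\}.
$$
This is the half-plane form of the Schwarz lemma for the tetrablock from \cite{A-W-Y}.
\end{remark}

\end{document}
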